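\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\G}{\tilde{G}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hecke Operators and a Cubic Metaplectic Shalika Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedberg and Ginzburg paired a cusp form $\varphi$ on a cubic cover of $GL_2$ with an
Eisenstein series on a cubic cover of $GL_4$, and proved that the resulting Dirichlet
series, which is built from Gauss sums and Fourier coefficients of $\varphi$, has an Euler
product. We give a simpler proof. The $r$-th coefficient of the series is the first Fourier
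coefficient of $T_r\varphi$, where $T_r$ is the Hecke operator attached to $\diag(r^3,1)$.
The Euler product is therefore just the generating series of these operators. We also give a
short adelic unfolding of the integral.
\end{abstract}

\noindent
MSC2020 Subject Classification: Primary 11F70; Secondary 11F25, 11F27, 11F66

\section{Introduction}

In this paper we give a short proof of the theorem of Friedberg and Ginzburg \cite{FG} that
a certain global integral on a cubic covering group is Eulerian. We first recall their result.

Let $\varphi$ be a cuspidal Hecke eigenform on a $3$-fold cover of $GL_2$, with eigenvalues
$\lambda_p$. Induce the cubic theta representation $\Theta$ of $GL_3$ to an Eisenstein series
on a $3$-fold cover of $GL_4$, and integrate it against $\varphi$ over the Shalika subgroup.
Once the known coefficients of $\Theta$ are inserted, the integral becomes a finite
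combination of the series (\cite{FG}, Section 5)
\begin{equation}\label{series}
D_j(s,\varphi)=\sum_{m,d}\sum_l X_{lj}^{[d^{-1}]}\,\gs(d)\,b_l(m^3d)\,
|m|^{-s_1}|d|^{-s_1-1},\qquad s_1=6s-5/2 .
\end{equation}
Here $\gs(d)$ is a cubic Gauss sum, the $b_l$ are the Fourier coefficients of $\varphi$, and
the matrices $X$ describe the action of scalars on the Whittaker functions at the bad places.
Neither $\gs$ nor the $b_l$ are multiplicative. Nevertheless, the main theorem of \cite{FG}
(Theorem 4 there) asserts that
\begin{equation}\label{main}
\zeta(12s-4)\,D_j(s,\varphi)=b_j(1)\prod_p\left(1-\lambda_p|p|^{-s_1}+|p|^{-2s_1}\right)^{-1}.
\end{equation}

The proof in \cite{FG} removes one prime at a time. The series is multiplied by the inverse of
the expected Euler factor and split according to whether $p$ divides $d$. Each half is
telescoped by the Hecke relations of Bump and Hoffstein \cite{BH2}. The boundary terms are
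then combined using the twisted multiplicativity and the absolute value of the Gauss sums,
the composition law of the matrices $X$, and cubic reciprocity.

We group the terms of \eqref{series} by the product $r=md$ instead. Let $T_r$ be the Hecke
operator of the single double coset of $\diag(r^3,1)$, and $\lambda_r$ its eigenvalue.
Listing the cosets shows that
\begin{equation}\label{idea}
\sum_{md=r}|d|^{-1}\gs(d)\sum_l X_{lj}^{[d^{-1}]}\,b_l(m^3d)=\lambda_r\,b_j(1),
\end{equation}
both sides being the first Fourier coefficient of $T_r\varphi$. So
$D_j=b_j(1)\sum_r\lambda_r|r|^{-s_1}$, and \eqref{main} is the cubic version of Hecke's
generating series. The factor $\zeta(12s-4)=\zeta(2s_1+1)$ is the one that occurs classically
when only primitive matrices are counted. None of the tools listed in the previous paragraph
is needed. Reciprocity enters only through the splitting of the cover over the rational
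points, and the only property of $\gs(d)$ we use is that it vanishes unless $d$ is squarefree.

The idea of recognizing a generating series of Hecke operators in an integral that unfolds to
a non-unique model is due to Piatetski-Shapiro and Rallis \cite{PSR}; its relevance is
pointed out in \cite{FG}. Bump and Friedberg \cite{BF} applied it to the Bump--Hoffstein
integrals on covering groups, and Ginzburg \cite{Gi} extended their work to all ranks. See
also Liu \cite{Liu} for an integral of this kind on covers of $SL_2$. These papers treat other
integrals, and we know of no earlier proof of \eqref{main} besides that of \cite{FG}. For
$r$ prime, \eqref{idea} is the first of the relations of \cite{BH2}. Our contribution is to
observe that \eqref{series} is such a generating series term by term.

After fixing notation in Section~\ref{notation}, we recall the integral in
Section~\ref{integral}. So that nothing is taken from \cite{FG}, we unfold it to
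\eqref{series} in Section~\ref{unfolding}. Done adelically, by standard techniques, this
requires no arithmetic coset representatives or Kubota symbols. As in \cite{FG}, the
Whittaker coefficients of $\Theta$ are quoted from the literature. The proof of \eqref{main}
is in Section~\ref{analysis}, which depends only on Section~\ref{notation}.

\section{Notation}\label{notation}

Let $F$ be a number field containing the cube roots of unity, $\A$ its adeles, and $\psi$ a
nontrivial character of $F\backslash\A$. Fix a finite set $S$ of places, including the
archimedean places and those above $3$, such that the ring $\OS$ of $S$-integers is principal
and all data are unramified outside $S$. Write $\A=F_S\times\A^S$, and let $\Oh$ be the
closure of $\OS$ in $\A^S$. For $a\in(\A^S)^\times$, let $|a|$ be the norm of the fractional
ideal generated by $a$. The letters $m,d,r$ run over the nonzero elements of $\OS$ modulo
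units, $p$ runs over the primes, and $\zeta(s)=\sum_m|m|^{-s}$. In terms of the cubic Hilbert
symbols, the residue symbol of coprime $c,d$ and the Gauss sum are
$$\leg cd=\prod_{p\mid d}(c,d)_p,\qquad
\gs(d)=\sum_{c\in(\OS/d)^\times}\leg cd\psi(c/d).$$
Here $c/d$ may be placed either in $F_S$ or in $\A^S$: the two choices differ by
$c\mapsto-c$, and $-1$ is a cube.

Let $\G_k$ be a cubic Kazhdan--Patterson cover of $GL_k$. Locally it is given by the
block-compatible cocycle of \cite{BLS} times a twist $(\det,\det)^\nu$. The following facts
are standard (\cite{KP}, Section 0; \cite{BLS}, Section 3). The cover splits over $GL_k(F)$,
over $K_k=GL_k(\Oh)$, and canonically over unipotent subgroups. On upper triangular and signed
permutation matrices these splittings agree with the trivial section $g\mapsto(g,1)$, by which
we lift all explicit matrices. For upper triangular matrices with diagonals $t,t'$ the cocycle
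is $(\det t,\det t')^\nu\prod_{i<j}(t_i,t'_j)$. For $g,g'$ in $GL_2$, or monomial in any rank,
it is a product of Hilbert symbols of $-1$ and of the nonzero entries and determinants of
$g,g',gg'$. Since $(x,x)=(-1,x)=1$, we have the following rule.
\begin{itemize}
\item[(C)] A product of $2\times2$ matrices, or of monomial matrices, produces no cocycle if at
each place all the nonzero entries and determinants that occur are, up to cubes, powers of a
single element.
\end{itemize}
For example, the trivial and canonical lifts of a lower unipotent $2\times2$ matrix agree.
We write $K=K_2$. In $GL_2$, let $B$ be the upper Borel subgroup,
$N=\{n(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)\}$, $Z$ the group of
scalars, and $Z^3$ the subgroup of cubes in $Z$.

Only one nontrivial cocycle will arise. Given $y=c/d\in F$ in lowest terms, let $e=e(y)$ be the
element of $(\A^S)^\times$ with component $1/y$ at the primes dividing $d$ and $1$ at the others.
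Then $e/d\in\Oh^\times$, and in $\G_2(\A^S)$
\begin{equation}\label{cocycle}
\diag(r^3/e,\,e)\,K=\leg cd\diag(r^3/d,\,d)\,K .
\end{equation}
Indeed, the cocycle of $\diag(r^3/d,d)$ and $\diag(d/e,e/d)$ is
$\prod_{p\mid d}(d^{-1},c^{-1})_p=\leg cd^{-1}$.

Let $\varphi$ be a genuine cusp form on $\G_2(\A)$, invariant under $Z^3(\A)$ and $K$, and put
$W_\varphi(g)=\int_{F\backslash\A}\varphi(n(x)g)\psi(-x)\,dx$. In the rest of this section
$g\in\G_2(F_S)$, and explicit matrices are placed in $\A^S$ unless they carry a subscript $S$.
As in \cite{BH2,FG}, let $\{W_l\}$ be a basis of the finite-dimensional space of Whittaker
functions on $\G_2(F_S)$ in which $\varphi$ is expanded. The numbers in \eqref{series} are
defined by
$$W_\varphi(\diag(m,1)g)=|m|^{-1/2}\sum_l b_l(m)W_l(g),\qquad
W_l\big((d^{-1}I_2)_S\,g\big)=\sum_jX_{lj}^{[d^{-1}]}W_j(g).$$
Since $W_\varphi$ is left invariant under $Z(F)$, rule (C) gives
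$$W_\varphi(\diag(m^3d^2,d)g)=|m^3d|^{-1/2}\sum_{l,j}X_{lj}^{[d^{-1}]}\,b_l(m^3d)\,W_j(g).$$
Putting $r=md$, we see that the $D_j$ are the coordinates of the single function
\begin{equation}\label{D}
D(s,g):=\sum_jD_j(s,\varphi)W_j(g)
=\sum_r|r|^{3/2-s_1}\sum_{d\mid r}\frac{\gs(d)}{|d|^{2}}\,W_\varphi(\diag(r^3/d,d)\,g).
\end{equation}
This converges absolutely for $\mathrm{Re}(s)$ large, because $\varphi$ is bounded.

\section{The Integral}\label{integral}

Choose any twist $\nu$ for $\G_4$ and $\G_3$, and the twist $-1-4\nu$ for $\G_2$. By block
compatibility, this is the choice for which
$(g,\epsilon)^\Delta=(\diag(g,g),\epsilon^{-1})$ embeds $\G_2$ in $\G_4$, so that the covers
cancel in the integral below. The embedding respects the rational and compact splittings,
since it does so on upper triangular matrices, whose conjugates generate.

Let $\Theta$ be the theta representation of $\G_3(\A)$ with trivial central character. Its
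local components have unique Whittaker models, and the normalized spherical Whittaker function
at $p$ satisfies
\begin{equation}\label{theta}
W_{\Theta,p}(\diag(p^i,p^i,p^j))=
\begin{cases}|p|^{-2(i-j)/3}&\text{if $i\geq j$ and $i\equiv j\bmod 3$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
See Kazhdan and Patterson \cite{KP}, Section I.3 and Theorem I.4.2, and in classical language
\cite{BH1,Ho}.\footnote{For dominant $\mu$, the formula of \cite{KP} gives
$W_{\Theta,p}(p^\mu)=0$ unless $\mu+(2,1,0)$ is congruent modulo $3$ to a permutation of
$(2,1,0)$. In that case the value is $\delta^{1/3}(p^\mu)$, where $\delta$ is the Borel
modulus, times one factor for each inverted pair. This factor is $|p|^{-2/3}G$ or
$|p|^{-1/3}\overline G$ according as the pair has difference $1$ or $2$, with $G$ a cubic Gauss
sum at $p$. For $\mu=(i,i,j)$ the permutation is cyclic, so there is either no factor or one of
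each kind, with product $1$.}

Let $P\subset GL_4$ be the standard parabolic subgroup of type $(3,1)$, with unipotent radical
$U_P$ and modulus $\delta_P$. Let $f_s$ be a $K_4$-fixed section of the representation induced
from $\Theta$. Thus $f_s$ is a genuine function on $\G_4(\A)$, left invariant under $P(F)$,
$U_P(\A)$ and the cubes of scalars, and for each $h$ the function
$g\mapsto\delta_P(\diag(g,1))^{-s}f_s(\diag(g,1)h)$ lies in $\Theta$. Put
$$W_f(h)=\int_{N_3(F)\backslash N_3(\A)}f_s(\diag(n,1)h)\,\psi(n_{12}+n_{23})\,dn,$$
where $N_3$ is the upper unipotent subgroup of $GL_3$. Let $h\in\G_4(F_S)$ and
$a,z\in(\A^S)^\times$. By uniqueness and \eqref{theta}, $W_f(\diag(az,az,z,1)h)$ vanishes
unless $a$ generates the cube of an integral ideal. Since the cocycle of $\G_3$ is trivial on
scalars, we also have, for integral $a$,
\begin{equation}\label{Wf}
W_f(\diag(a^3z,a^3z,z,1)\,h)=|a|^{-2}\,|a^2z|^{-3s}\,W_f(h).
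\end{equation}

Form the Eisenstein series $E_\Theta(h)=\sum_{P(F)\backslash GL_4(F)}f_s(\gamma h)$, and write
$u(Y)=\left(\begin{smallmatrix}I_2&Y\\&I_2\end{smallmatrix}\right)$. The integral of
Friedberg and Ginzburg is
$$I(\varphi,s,f_s)=\int_{Z^3(\A)GL_2(F)\backslash GL_2(\A)}\ \int_{M_2(F)\backslash M_2(\A)}
\varphi(g)\,E_\Theta(u(Y)g^\Delta)\,\psi(\tr Y)\,dY\,dg .$$
As $\varphi$ is rapidly decreasing, it inherits the meromorphic continuation of $E_\Theta$.

\section{Unfolding}\label{unfolding}

Take $\mathrm{Re}(s)$ large. Identify $P(F)\backslash GL_4(F)$ with the projective space of
bottom rows $(v_1,v_2)$, $v_i\in F^2$. The Shalika group $\{u(Y)g^\Delta\}$ has two orbits. The
orbit $v_1=0$ contributes zero, because the coordinate $Y_{22}$ lies in $U_P$ and carries a
nontrivial character. The orbit $v_1\ne0$ is represented by the permutation matrix $w$ whose
rows are the first, third, fourth and second standard vectors. Its stabilizer is
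$U_1B^\Delta$, where $U_1$ consists of the $u(Y)$ for which the second row of $Y$ is zero.

Unfold this orbit and insert the Fourier expansion
$\varphi(g)=\sum_{Z(F)N(F)\backslash B(F)}W_\varphi(\gamma g)$. Modulo $U_P$, conjugation by
$w$ maps $U_1N^\Delta$ isomorphically onto $N_3$, taking $Y_{11}$ to $n_{12}$ and the
coordinate of $N$ to $n_{23}$. So the integration over $U_1N^\Delta$ produces $W_f$. Writing
$u_{ij}$ for the root subgroups of $GL_4$ and $v(x,y)=u_{42}(x)u_{43}(y)$, we obtain
\begin{equation}\label{unfolded}
I(\varphi,s,f_s)=\int_{Z^3(\A)Z(F)N(\A)\backslash GL_2(\A)}\int_{\A^2}
W_\varphi(g)\,W_f(v(x,y)\,w\,g^\Delta)\,\psi(y)\,dx\,dy\,dg .
\end{equation}
This converges absolutely by the usual estimates: $W_\varphi$ is bounded by a gauge, $\Theta$ has
moderate growth, and $\delta_P^s$ contributes the height of $(x,y,1)$ to the power $-4s$.

For fixed $x,y$, the integrand is invariant under $Z(F)$ and $Z(\Oh)$. Since
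$\A^\times=F^\times F_S^\times\Oh^\times$, its average over the finite group
$Z^3(F_S)\backslash Z(F_S)$ is invariant under all of $Z(\A)$. Use the Iwasawa decomposition
outside $S$. With measures suitably normalized, we may then replace $g$ by $tg$, where
$g\in Z^3(F_S)N(F_S)\backslash GL_2(F_S)$ and $t=\diag(t_1,t_2)\in GL_2(\A^S)$ is summed modulo
units and scalars with weight $|t_1/t_2|$. The representatives $t$ may be chosen freely, and may
depend on $y$.

Fix the variables at the places in $S$, and put $h=v(x_S,y_S)\,w_S\,g^\Delta\in\G_4(F_S)$. From
now on $x,y\in\A^S$. The component of $w$ outside $S$ is in $K_4$, and $t'=wt^\Delta w^{-1}$
lies over $\diag(t_1,t_1,t_2,t_2)$. Moving $t'$ to the left rescales $x$, so the part of
\eqref{unfolded} outside $S$ is
$$\sum_t|t_1/t_2|^2\,W_\varphi(tg)\int_{(\A^S)^2}W_f(t'v(x,y)h)\,\psi(y)\,dx\,dy .$$
For $\xi\in\Oh$, insert $u_{14}(\xi)\in K_4$ on the right and conjugate it to the left. This
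multiplies the integrand by $\psi(\xi x)$. Hence only $x\in\Oh$ contributes, and the integral
over $x$ disappears. The integral over $y$ is a sum over $y=c/d$ in $F/\OS=\A^S/\Oh$. Let
$e=e(y)$. At the primes dividing $d$ we have
$$\begin{pmatrix}1&\\y&1\end{pmatrix}
=n(e)\begin{pmatrix}e&\\&e^{-1}\end{pmatrix}\begin{pmatrix}&-1\\1&\end{pmatrix}n(e),$$
with no cocycle by (C). Thus $u_{43}(y)\in U_P(\A^S)\diag(1,1,e,e^{-1})K_4$, and we are left with
$$\sum_{y\in F/\OS}\sum_t|t_1/t_2|^2\,\psi(y)\,W_\varphi(tg)\,
W_f\big(t'\diag(1,1,e,e^{-1})\,h\big).$$

Now choose the representatives $t=\diag(a/e,e)$, with $a\in(\A^S)^\times/\Oh^\times$. The
diagonal matrix in $W_f$ becomes $\diag(a/e,a/e,e^2,1)$. So only $a=r^3$ with $d\mid r$
contributes, and for these $a$ there is no cocycle, again by (C). By \eqref{Wf} and
\eqref{cocycle}, the term indexed by $r$ and $y=c/d$ is
$$|r^3/d^2|^2\;\psi(c/d)\leg cd W_\varphi(\diag(r^3/d,d)\,g)\;|r/d|^{-2}\,|r|^{-6s}\,W_f(h).$$
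The sum over $c$ gives $\gs(d)$. As $4-6s=3/2-s_1$, the total is $D(s,g)W_f(h)$. This proves
the following adelic form of the unfolding in \cite{FG}.

\begin{theorem}\label{unfold-thm}
For $\mathrm{Re}(s)$ large,
$$I(\varphi,s,f_s)=\int_{Z^3(F_S)N(F_S)\backslash GL_2(F_S)}\int_{F_S^2}
D(s,g)\,W_f(v(x,y)\,w_S\,g^\Delta)\,\psi(y)\,dx\,dy\,dg .$$
\end{theorem}

\section{Analysis of $D_j(s,\varphi)$ by Hecke operators}\label{analysis}

Let $\gamma_r=\diag(r^3,1)\in\G_2(\A^S)$, and define
$$T_r\varphi(g)=|r|^{-3/2}\sum_{\gamma\in K\gamma_rK/K}\varphi(g\gamma).$$
Then $T_r$ is the product of the local operators $T_{p^k}$ for $p^k\,\|\,r$, and $T_p$ is the
Hecke operator of \cite{BH2,FG}. The double coset $K\gamma_rK$ projects bijectively to its image
in $GL_2(\A^S)$. (At $p\mid r$ the group $K\cap\gamma_r^{-1}K\gamma_r$, formed in $GL_2$, is
generated by unipotent and diagonal matrices, and conjugation by $\gamma_r$ respects their
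lifts.) This image consists of the primitive matrices of determinant $r^3$, up to units. Its
cosets are represented by the matrices $n(c/d)\diag(a,d)$ with $ad=r^3$, $c$ modulo $a$, and
$\gcd(a,c,d)=1$. We may choose each $c$ prime to $d$.

To lift these cosets, let $e=e(c/d)$. We claim that $n(c/d)\diag(r^3/e,e)\in K\gamma_rK$. At
$p\nmid d$ this is clear, since $e=1$ and $c/d$ is integral. At $p\mid d$ the element is
$$\begin{pmatrix}r^3/e&1\\&e\end{pmatrix}=
\begin{pmatrix}1&\\e&1\end{pmatrix}\begin{pmatrix}&1\\-1&\end{pmatrix}\gamma_r
\begin{pmatrix}1&\\r^3/e&1\end{pmatrix},$$
where $e$ and $r^3/e$ are integral, and there is no cocycle by (C). So \eqref{cocycle} gives
\begin{equation}\label{cosets}
T_r\varphi(g)=|r|^{-3/2}\sum_{ad=r^3}\ \sum_{\substack{c\bmod a\\ \gcd(c,d)=1}}
\leg cd\varphi\big(g\,n(c/d)\diag(a,d)\big).
\end{equation}
This holds for every genuine right $K$-invariant function. We apply it twice.

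First apply it to $W_\varphi$, at $g\in\G_2(F_S)$. The matrix $n(c/d)$ commutes with $g$ and
contributes $\psi(c/d)$. By $N(\Oh)$-invariance, $W_\varphi(\diag(a,d)g)=0$ unless $d\mid a$, and
in that case the sum over $c$ is $|a/d|\,\gs(d)$. If $p^2\mid d$ then $\gs(d)=0$, as one sees by
translating $c$ by multiples of $d/p$. So only the divisors $d$ of $r$ contribute, and all of
these divide $a$. Therefore
$$W_{T_r\varphi}(g)=|r|^{3/2}\sum_{d\mid r}\frac{\gs(d)}{|d|^{2}}\,
W_\varphi(\diag(r^3/d,d)\,g).$$
This is the coefficient of $|r|^{-s_1}$ in \eqref{D}. That is,
\begin{equation}\label{key}
D(s,g)=\sum_r W_{T_r\varphi}(g)\,|r|^{-s_1}.
\end{equation}

Next apply \eqref{cosets}, with $r=p^k$ and $k\geq1$, to the spherical vector $\phi$ of an
unramified principal series of $\G_2(F_p)$, at $g=1$. Put $q=|p|$. The function $\phi$ is left
$N$-invariant, and $\phi(\diag(p^{3i},p^{3j}))=q^{3(j-i)/2}\alpha^i\beta^j\phi(1)$ for some
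$\alpha,\beta\in\mathbb C^\times$. There is now no additive character, so the sum over $c$
vanishes unless $d$ is a cube. For a cube $d$ it equals $|a|$ if $a=1$ or $d=1$, and
$(1-q^{-1})|a|$ otherwise. Thus the eigenvalue of $T_{p^k}$ on $\phi$ is
$$\alpha^k+(1-q^{-1})\sum_{0<j<k}\alpha^{k-j}\beta^j+\beta^k,$$
which is the coefficient of $x^k$ in $(1-q^{-1}\alpha\beta x^2)/((1-\alpha x)(1-\beta x))$. In
particular $T_p$ acts by $\alpha+\beta$. Translation $R_p$ by the scalar $p^3$ acts by
$\alpha\beta$. An element of the spherical Hecke algebra is determined by its eigenvalues on the
unramified principal series; this is the injectivity of the Satake map (\cite{KP2}; \cite{Mc},
Section 10). Hence, as formal power series,
$$(1-T_p\,x+R_p\,x^2)\sum_{k\geq0}T_{p^k}\,x^k=1-|p|^{-1}R_p\,x^2 .$$

Suppose that $T_p\varphi=\lambda_p\varphi$ for all $p$. Since $R_p\varphi=\varphi$, this identity
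with $x=|p|^{-s_1}$ turns \eqref{key} into
$$D(s,g)=W_\varphi(g)\prod_p\frac{1-|p|^{-2s_1-1}}{1-\lambda_p|p|^{-s_1}+|p|^{-2s_1}} .$$
Now $W_\varphi(g)=\sum_jb_j(1)W_j(g)$ and $2s_1+1=12s-4$. Comparing the coefficients of $W_j$
gives the first assertion below, and Theorem~\ref{unfold-thm} gives the second.

\begin{theorem}[Friedberg--Ginzburg]\label{euler}
Suppose that $T_p\varphi=\lambda_p\varphi$ for every prime $p$ of $\OS$, and put
$L^S(s,\varphi)=\prod_p(1-\lambda_p|p|^{-s}+|p|^{-2s})^{-1}$. Then for $\mathrm{Re}(s)$ large and
every $j$,
$$\zeta(12s-4)\,D_j(s,\varphi)=b_j(1)\,L^S(6s-5/2,\varphi).$$
Moreover, $I(\varphi,s,f_s)$ is equal to
$$\frac{L^S(6s-5/2,\varphi)}{\zeta(12s-4)}
\int_{Z^3(F_S)N(F_S)\backslash GL_2(F_S)}\int_{F_S^2}
W_\varphi(g)\,W_f(v(x,y)\,w_S\,g^\Delta)\,\psi(y)\,dx\,dy\,dg .$$
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BLS} W.~Banks, J.~Levy and M.~Sepanski, Block-compatible metaplectic cocycles,
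\emph{J. Reine Angew. Math.} 507 (1999), 131--163.

\bibitem{BF} D.~Bump and S.~Friedberg, Metaplectic generating functions and Shimura integrals,
\emph{Proc. Sympos. Pure Math.} 66, Part 2, Amer. Math. Soc., 1999, 1--17.

\bibitem{BH1} D.~Bump and J.~Hoffstein, Cubic metaplectic forms on $GL(3)$,
\emph{Invent. Math.} 84 (1986), 481--505.

\bibitem{BH2} D.~Bump and J.~Hoffstein, Some Euler products associated with cubic metaplectic
forms on $GL(3)$, \emph{Duke Math. J.} 53 (1986), 1047--1072.

\bibitem{FG} S.~Friedberg and D.~Ginzburg, Metaplectic theta functions and global integrals,
\emph{J. Number Theory} 146 (2015), 134--149; numbering as in arXiv:1403.3929.

\bibitem{Gi} D.~Ginzburg, Generating functions on covering groups,
\emph{Compos. Math.} 154 (2018), 671--684; arXiv:1603.05784.

\bibitem{Ho} J.~Hoffstein, Eisenstein series and theta functions on the metaplectic group, in
\emph{Theta functions: from the classical to the modern}, CRM Proc. Lecture Notes 1,
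Amer. Math. Soc., 1993, 65--104.

\bibitem{KP} D.~Kazhdan and S.~J.~Patterson, Metaplectic forms,
\emph{Publ. Math. IH\'ES} 59 (1984), 35--142.

\bibitem{KP2} D.~Kazhdan and S.~J.~Patterson, Towards a generalized Shimura correspondence,
\emph{Adv. Math.} 60 (1986), 161--234.

\bibitem{Liu} T.~Liu, A new way integral for the $n$-fold cover of $SL_2$,
arXiv:2610.19110 (2026).

\bibitem{Mc} P.~J.~McNamara, Principal series representations of metaplectic groups over local
fields, in \emph{Multiple Dirichlet series, $L$-functions and automorphic forms},
Progr. Math. 300, Birkh\"auser, 2012, 299--327; numbering as in arXiv:0911.2274.

\bibitem{PSR} I.~Piatetski-Shapiro and S.~Rallis, A new way to get Euler products,
\emph{J. Reine Angew. Math.} 392 (1988), 110--124.

\end{thebibliography}

\end{document}
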